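\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{review}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sm}{\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\TKK}{TKK}
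\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Graded-simple Jordan structures]{Graded-simple Jordan structures for arbitrary abelian grading groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify graded-simple Jordan pairs, for any abelian grading group and any ring of scalars. They are of hermitian type, of Clifford type, or forms over a graded-field of a small matrix pair, the bi-Cayley pair or the Albert pair. From this we describe graded-simple unital quadratic Jordan algebras, Jordan triple systems and $3$-graded Lie algebras.

Neher and Toc\'on classified the graded-simple Jordan structures covered by a triangle, under a hypothesis on the grading group or on invertible elements. We need neither the triangle nor that hypothesis. We also show that their lists, including the list of Lie algebras of type ${\rm B}_2$, are complete for every grading group.
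\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with Jordan pairs, triple systems and algebras which are graded by an abelian group $\La$ and have no proper nonzero graded ideals. Such structures are the coordinates of graded-simple Lie algebras with a $3$-grading, and so of many Lie tori.

Neher and Toc\'on \cite{NT}, extending the ungraded theory of McCrimmon and Neher \cite{MN}, proved that a graded-simple Jordan triple system is a hermitian $2\times2$ matrix system or an ample Clifford system, provided that
\begin{enumerate}
\item[(1)] it is covered by a triangle of degree $0$, and
\item[(2)] $\La$ is torsion-free, or the off-diagonal Peirce space is spanned by invertible homogeneous elements.
\end{enumerate}
They deduced the corresponding results for Jordan algebras and pairs, and for Lie algebras of type ${\rm B}_2$. Our aim is to remove both hypotheses. No condition is imposed on the ring of scalars, so characteristic $2$ is included.
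\sm

{\bf Theorem A} (Th.~\ref{pairs}). {\it A graded Jordan pair is graded-simple if and only if it is graded isomorphic to one of the following:
\begin{enumerate}
\item[\rm (I)] an ample subpair $H=Q(H)H$ which generates a graded-simple $3$-graded associative algebra with involution;
\item[\rm (II)] the pair of a graded-nondegenerate quadratic form over a graded-field whose polar form has rank at least $3$, or, in characteristic $2$, a spanning graded outer ideal in the pair of such a form whose polar form has rank $2$ and nonzero radical;
\item[\rm (III)] a form, over a graded-field, of a rectangular pair with one or two rows, of the pair of alternating $5\times5$ matrices, of the bi-Cayley pair, or of the Albert pair.
\end{enumerate}}
\sm

Graded-simple triple systems correspond to these pairs, with or without an involution (Cor.~\ref{triples}). For algebras the list is shorter.
\sm

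{\bf Theorem B} (Th.~\ref{algebras}). {\it A graded unital quadratic Jordan algebra is graded-simple if and only if it is graded isomorphic to one of the following:
\begin{enumerate}
\item[\rm (I)] an ample subspace which generates a graded-simple unital associative algebra with involution;
\item[\rm (II)] a unital outer ideal, as in {\rm (II)} above, in the Jordan algebra of a quadratic form with base point over a graded-field;
\item[\rm (III)] an Albert algebra over a graded-field.
\end{enumerate}}
\sm

If a triangle is present, one wants coordinates adapted to it. Here torsion in $\La$ produces nothing new.
\sm

{\bf Theorem C} (Th.~\ref{triangle}, Cor.~\ref{trianglecor}, Cor.~\ref{b2}). {\it Every graded-simple-triangulated Jordan triple system is a hermitian matrix system or an ample Clifford system. Theorems {\rm A} and {\rm B} of \cite{NT} hold for every abelian group $\La$.}
\sm

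For $\La=0$, Theorems A and B reduce to Zelmanov's classification and its quadratic versions \cite{Z,MZ,D2,DM,AC}. We use that classification and do not reprove it. For torsion-free $\La$, Zelmanov's theorem was applied to Jordan tori by Yoshii \cite{Y} and by Azam, Yoshii and Yousofzadeh \cite{AYY}, who use that these tori are strongly prime. Once $\La$ has torsion, a graded-simple pair may be neither prime nor nondegenerate. An example is $W\otimes k[\ZZ/p]$ for a simple pair $W$ in characteristic $p$.

Another approach is the loop construction of Allison, Berman, Faulkner and Pianzola \cite{ABFP}. It realizes a graded-central-simple algebra with split centroid as a loop algebra of a simple central image; see also \cite{BK}. This covers algebras with a bilinear product. It fails for quadratic Jordan algebras, since in characteristic $2$ there may be no simple central image (Ex.~\ref{char2}).

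We keep the idea of passing to a simple quotient $W$, but divide by an arbitrary maximal ideal. The graded-simple pair $V$ then embeds in $W\otimes k[\La]$, and the work consists in deciding which subpairs can arise. Theorem C follows quickly from this embedding and the results of \cite{NT}, without Zelmanov's theorem. We do not treat the isomorphism problem. In particular, we do not enumerate the forms in (III) or the involutions which define triple systems.
\sm

There are seven sections. The embedding is set up in \S\ref{sec:gen}. The three families of Theorem A are studied in \S\ref{sec:herm}, \S\ref{sec:cliff} and \S\ref{sec:forms}, and the classification theorems are proved in \S\ref{sec:class}. Triangulated systems are the subject of \S\ref{sec:tri}, and Lie algebras that of \S\ref{sec:lie}.

Throughout, $k$ is a commutative unital ring and $\La$ is an abelian group. The group algebra $k[\La]$ has basis $(t^\la)_{\la\in\La}$. We follow \cite{Lo} for Jordan pairs, and quote \cite{NT} by the numbering of its arXiv version.

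\section{Graded Jordan pairs}\label{sec:gen}

In this section we embed a graded-simple pair in a loop pair (Lem.~\ref{embed}) and determine scalars which preserve its image (Lem.~\ref{scalars}).
\sm

A Jordan pair $V=(V^+,V^-)$ is {\it graded\/} if $V^\si=\bigoplus_{\la}V^\si[\la]$ for $\si=\pm$, with
\begin{gather*}
Q(V^\si[\la])V^{-\si}[\mu]\subseteq V^\si[2\la+\mu],\\
\{V^\si[\la],V^{-\si}[\mu],V^\si[\nu]\}\subseteq V^\si[\la+\mu+\nu].
\end{gather*}
An {\it outer ideal\/} is a pair of submodules $N$ with
$$Q(V^\si)N^{-\si}+\{V^\si,V^{-\si},N^\si\}\subseteq N^\si.$$
It is an {\it ideal\/} if also $Q(N^\si)V^{-\si}\subseteq N^\si$. We write $Q(V)V$ for the ideal spanned by all products. We call $V$ {\it graded-simple\/} if $Q(V)V\ne0$ and its only graded ideals are $0$ and $V$. In that case $V=Q(V)V$. The homogeneous elements of any ideal span a graded ideal. Hence
\begin{equation}\label{eq:hom}
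\text{\it a proper ideal of a graded-simple pair has no homogeneous element}\ne0.
\end{equation}

We denote by $\cT(V)=V^+\oplus V^-$ the polarized triple system of $V$. It is graded-simple if and only if $V$ is \cite[Lem.~6.8]{NT}.

A {\it graded-field\/} is a nonzero commutative unital graded $k$-algebra whose nonzero homogeneous elements are invertible. Every graded module over a graded-field has a homogeneous basis.

\begin{lemma}\label{embed}
A graded-simple Jordan pair $V$ has an ideal $P$ such that $W=V/P$ is simple. The map
$$V\to W\otimes k[\La],\qquad x\mapsto (x+P)\otimes t^\la\quad(x\in V^\si[\la]),$$
is an injective graded homomorphism. The same holds for triple systems.
\end{lemma}

\begin{proof}
Fix a homogeneous $x\ne0$. By Zorn's lemma there is an ideal $P$ maximal among those not containing $x$. By \eqref{eq:hom} it is a maximal ideal. Since $V=Q(V)V$, the product of $W$ is nonzero, so $W$ is simple. The displayed map respects $Q(x)y$ and $\{x,y,z\}$ for homogeneous arguments, so it is a homomorphism. It is injective by \eqref{eq:hom}. The proof for triple systems is identical.
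\end{proof}

The next construction is well known in quadratic Jordan theory.

\begin{lemma}\label{kernel}
If $N$ is an outer ideal of a Jordan pair $V$, then the elements $z\in N^\si$ with $Q(z)V^{-\si}\subseteq N^\si$ form an ideal $\Ker N$ of $V$.
\end{lemma}

\begin{proof}
It is a pair of submodules because $\{z,v,z'\}\in N$ for $z\in N$. Let $z\in\Ker N$. The identity $Q(Q(x)y)=Q(x)Q(y)Q(x)$ shows that $Q(x)z$ and $Q(z)y$ lie in $\Ker N$. By \cite[JP21]{Lo},
\begin{multline*}
Q(\{x,y,z\})=Q(x)Q(y)Q(z)+Q(z)Q(y)Q(x)\\
+D(x,y)Q(z)D(y,x)-Q(Q(x)Q(y)z,z).
\end{multline*}
Each term maps $V$ into $N$, so $\{x,y,z\}\in\Ker N$.
\end{proof}

\begin{assum}\label{ass}
$K$ is an algebraically closed field which is a $k$-algebra, $R=K[\La]$, and $T$ is a Jordan pair over $K$. The pair $T_R=T\otimes_KR$ is graded by the degree in $R$, and $V$ is a graded-simple graded $k$-subpair of $T_R$ with $RV=T_R$. We put
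$$\Ga=\{\al\in R:\al V^+\subseteq V^+,\ \al V^-\subseteq V^-\}.$$
\end{assum}

A homogeneous element of $T_R$ has the form $x=\bar x t^\la$ with $\bar x\in T$. So linear algebra with homogeneous elements is linear algebra over $K$.

\begin{lemma}\label{scalars}
Suppose Assumption~{\rm\ref{ass}} holds.
\begin{enumerate}
\item[\rm (a)] $\Ga$ is a graded-field.
\item[\rm (b)] Let $\al\in R$ be homogeneous, and suppose $\al U\subseteq U$ for some nonzero graded submodule $U$ of $V^+$ or $V^-$. Then $\al^2\in\Ga$. If $\chr K\ne2$, then $\al\in\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $\Ga$ is a graded subalgebra of $R$. If $0\ne\al\in\Ga$ is homogeneous, then $\al V$ is a nonzero graded ideal. So $\al V=V$ and $\al^{-1}\in\Ga$.

(b) For homogeneous $\be\in R$ let $N_\be=\{z\in V:\be^nz\in V\text{ for all }n\ge0\}$. This is a $\Ga$-stable graded outer ideal. For $z\in N_\al$ we have $\al^{2n}Q(z)y=Q(\al^nz)y\in V$. Hence $U\subseteq N_\al\subseteq\Ker N_{\al^2}$. By Lem.~\ref{kernel} and \eqref{eq:hom} we get $N_{\al^2}=V$.

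If $\chr K\ne2$, then $\frac12\in\Ga$ by (a). As $Q(z)y=\frac12\{z,y,z\}$, the outer ideal $N_\al$ is an ideal, and therefore equals $V$.
\end{proof}

\section{Hermitian pairs}\label{sec:herm}

We now introduce the first family. We prove that its members are graded-simple (Prop.~\ref{herstein}) and give two conditions under which a graded-simple pair belongs to it (Lem.~\ref{tads}, Prop.~\ref{hermrec}).

\begin{definition}\label{hermdef}
Let $A=A_{-1}\oplus A_0\oplus A_1$ be a $\ZZ$-graded associative algebra, not necessarily unital, with a compatible $\La$-grading. Let $\pi$ be an involution preserving both gradings, and put $\tr(a)=a+a^\pi$. We call $(A,\pi)$ {\it graded-simple\/} if $A^2\ne0$ and the only $\pi$-invariant ideals graded for both gradings are $0$ and $A$.

An {\it ample subpair\/} is a pair $H$ of graded submodules $H^\si\subseteq A_\si$, consisting of $\pi$-symmetric elements, such that
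$$\tr(a)\in H^\si\quad\text{and}\quad aH^{-\si}a^\pi\subseteq H^\si\qquad\text{for all }a\in A_\si.$$
It is a Jordan pair with $Q(x)y=xyx$. We say that $H$ is {\it of hermitian type\/} if $(A,\pi)$ is graded-simple, $H$ generates $A$, and $H=Q(H)H$.
\end{definition}

The following is a graded version of theorems of Herstein, McCrimmon \cite{Mc} and Anquela--Cort\'es--Garc\'ia \cite{ACG}. The proof uses their method.

\begin{proposition}\label{herstein}
Let $H$ be an ample subpair generating a graded-simple $(A,\pi)$. Then $Q(H)H\ne0$, and every nonzero graded ideal of $H$ contains $Q(H)H$. Hence pairs of hermitian type are graded-simple. The condition $H=Q(H)H$ is automatic if $\frac12\in k$ or if $A$ is unital.
\end{proposition}

\begin{proof}
Let $\hat A$ be $A$ with a unit of degree $0$ adjoined. Since $A_\si A_\si=0$, the space $A_\si$ is spanned by words of odd length, and $\hat A_0$ by words of even length, with letters alternately from $H^+$ and $H^-$. If $w$ is a word of even length and $I$ is an ideal of $H$, then $wI^\si w^\pi\subseteq I^\si$.
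\sm

(I) {\it If $b\in H^\si$ is homogeneous and $bH^{-\si}b=0$, then $b=0$.} First note that a homogeneous $c\in A_\si$ with $cA_{-\si}c=0$ vanishes. Indeed $c\hat Ac=0$ for reasons of degree, so $c$ and $c^\pi$ generate a nilpotent graded $\pi$-invariant ideal, whereas $A=A^2$.

For $x\in A_{-\si}$ we have $b\tr(x)b=0$. Hence $bxbxb=-b(xbx^\pi)b=0$, and by linearization $bxbyb=-bybxb$. Therefore, for $y\in A_{-\si}$,
$$(bxb)y(bxb)=b(xby)bxb=-bxb(xby)b=0.$$
So $bxb=0$ for all homogeneous $x$, and then $b=0$. In particular $Q(H)H\ne0$.
\sm

(II) Let $I$ be a graded ideal and let $0\ne b\in I^\si$ be homogeneous. By (I) there are homogeneous $h,h'$ with $c=bhb\ne0$ and $ch'c\ne0$. Thus $0\ne Q(h)Q(b)h'\in I^{-\si}$, and both components of $I$ are nonzero. It is therefore enough to show $Q(H^\si)H^{-\si}\subseteq I^\si$.

Put $C=\{a\in A_\si:\tr(a\hat A_0)\subseteq I^\si\}$. For $x\in\hat A_0$ we have
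$$\tr(cx)=\{b,h,\tr(bx)\}-Q(b)\tr(xh)\in I^\si,$$
so $c\in C$. For $a\in C$, $h_1\in H^\si$ and $h_2\in H^{-\si}$ we have $h_2h_1a=0$ and
$$\tr(h_1h_2ax)=\{h_1,h_2,\tr(ax)\}-\tr(axh_2h_1)\in I^\si.$$
Hence $\hat A_0c\hat A_0\subseteq C$. The ideal $\hat Ac\hat A$ is graded and $\pi$-invariant, so it equals $A$. Its component of degree $\si$ is $\hat A_0c\hat A_0$. It follows that $\tr(A_\si)\subseteq I^\si$.

Finally write $a\in A_\si$ as $\sum_iw_icv_i$, with $w_i,v_i$ multiples of words of even length. For $g\in H^{-\si}$,
$$aga^\pi\equiv\sum_iw_i\,c(v_igv_i^\pi)c\,w_i^\pi \pmod{\tr(A_\si)},$$
and the right side lies in $I^\si$. Taking $a\in H^\si$ gives the claim.
\sm

(III) By (II), the ideal $Q(H)H$ contains all traces. If $\frac12\in k$, every element of $H$ is a trace. If $A$ is unital, write $1=\sum w_i$ with multiples of nonempty words of even length. Then $h\equiv\sum w_ihw_i^\pi$ modulo traces, so $h\in Q(H)H$.
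\end{proof}

A Jordan pair is {\it special\/} if it is a subpair of $(B,B)$, with $Q(x)y=xyx$, for some associative algebra $B$. An {\it $n$-tad\/} is an element $x_1x_2\cdots x_n+x_n\cdots x_2x_1$. A subpair $V$ of $(B,B)$ is {\it closed under $n$-tads\/} if, for all odd $n$, this element lies in $V^\si$ whenever $x_1,x_3,\ldots\in V^\si$ and $x_2,x_4,\ldots\in V^{-\si}$. For subtriples of $B$ the definition is the same, without the signs.

\begin{lemma}\label{tads}
Let $B$ be a graded associative algebra and $V$ a graded subpair of $(B,B)$. If $V$ is graded-simple and closed under $n$-tads, then $V$ is of hermitian type.
\end{lemma}

\begin{proof}
Give $\Mat_2(B)\times\Mat_2(B)^{\rm op}$ the exchange involution $\pi$ and the $\ZZ$-grading in which $e_{12}$ and $e_{21}$ have degrees $1$ and $-1$. Embed $V$ by $x^+\mapsto(x^+e_{12},x^+e_{12})$ and $x^-\mapsto(x^-e_{21},x^-e_{21})$, and let $A'$ be the subalgebra generated by $V$.

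The trace of a word of odd length is an $n$-tad, so $\tr(A'_\si)\subseteq V^\si$. If $a=\sum w_i\in A'_\si$ is a sum of words and $h\in V^{-\si}$, then
$$aha^\pi=\sum_i w_ihw_i^\pi+\sum_{i<j}\tr(w_ihw_j^\pi)\in V^\si.$$
Thus $V$ is ample in $A'$.

Let $A$ be the quotient of $A'$ by a graded $\pi$-invariant ideal which is maximal among those meeting $V^+$ and $V^-$ trivially. Then $V$ is ample in $A$ and generates it. A nonzero graded $\pi$-invariant ideal of $A$ meets $V$ in a nonzero graded ideal. So it contains $V$ and equals $A$.
\end{proof}

\begin{review}\label{damour}
{\bf D'Amour's hermitian ideal.} We denote by $\cH$ the hermitian ideal of the free special Jordan triple system constructed in \cite{D1}; see also \cite{D2}. Apart from Th.~\ref{zel} below, we use only the following property. If $J$ is a Jordan subtriple of an associative algebra $B$, then the set $\cH(J)$ of values of $\cH$ on $J$ is an ideal of $J$, and it is closed under the $n$-tads of $B$.
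\end{review}

\begin{proposition}\label{hermrec}
Let $V$ be graded-simple and let $W$ be a simple quotient of $V$. If $W$ is special and $\cH(\cT(W))\ne0$, then $V$ is of hermitian type.
\end{proposition}

\begin{proof}
If $W\subseteq(B',B')$, then Lem.~\ref{embed} makes $V$ a graded subpair of $(B,B)$ for $B=B'\otimes k[\La]$. The graded-simple triple system $J=\cT(V)$ embeds in $\Mat_2(B)$ by $x^+\oplus x^-\mapsto x^+e_{12}+x^-e_{21}$. Since $J$ maps onto $\cT(W)$, we have $\cH(J)\ne0$.

We must enlarge $\cH(J)$ to a graded ideal. Let $Z=k[z_1,z_2,\ldots]$, and let $I\subseteq J$ be the span of all coefficients of elements of $\cH(J\otimes Z)$. Then $I$ is a nonzero outer ideal. Let $f=\sum_m x_m m\in\cH(J\otimes Z)$, where $m$ runs over monomials, and let $y\in J$. The coefficient of $m^2$ in $P(f)y$ is $P(x_m)y$ plus terms $\{x_{m'},y,x_{m''}\}\in I$. So $I$ is an ideal.

Next write $f=p(f_1,\dots,f_r)$ with $p\in\cH$ and $f_i=\sum_jv_{ij}m_{ij}$, where the $v_{ij}$ are homogeneous and the $m_{ij}$ are monomials. If we replace the $m_{ij}$ by distinct variables, we get an element of $\cH(J\otimes Z)$ with homogeneous coefficients. The coefficients of $f$ are sums of these. Hence $I$ is graded, and $I=J$.

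Finally, take $n$ elements of $\cH(J\otimes Z)$ written in disjoint sets of variables. The coefficients of their $n$-tad are the $n$-tads of their coefficients. So $I=J$ is closed under $n$-tads in $\Mat_2(B)$. Therefore $V$ is closed under $n$-tads in $B$, and Lem.~\ref{tads} applies.
\end{proof}

\begin{corollary}\label{dimone}
Suppose Assumption~{\rm\ref{ass}} holds for $T=(K,K)$ with $Q(x)y=x^2y$. Then $V$ is of hermitian type.
\end{corollary}

\begin{proof}
Here $V\subseteq(R,R)$, and an $n$-tad equals $2x_1\cdots x_n$. It vanishes if $\chr K=2$. Otherwise $\frac12\in\Ga$, so $xyz=\frac12\{x,y,z\}\in V$, and by induction all alternating products of odd length lie in $V$. Now apply Lem.~\ref{tads}.
\end{proof}

\section{Clifford pairs}\label{sec:cliff}

The second family comes from quadratic forms. We show that its members are graded-simple (Prop.~\ref{cliffsimple}), and that they account for all graded-simple spanning subpairs of the loop pair of a quadratic form of dimension at least $3$ (Prop.~\ref{cliffrec}).

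\begin{definition}\label{cliffdef}
Let $F$ be a graded-field, $X$ a graded $F$-module and $q:X\to F$ a quadratic form with polar form $b$. Suppose $q$ has {\it degree\/} $d\in\La$, that is, $q(X^\la)\subseteq F^{2\la+d}$ and $b(X^\la,X^\mu)\subseteq F^{\la+\mu+d}$. The pair $V(q)=(X,X)$ has the products
\begin{equation}\label{eq:qf}
Q(x)y=b(x,y)x-q(x)y,\quad \{x,y,z\}=b(x,y)z+b(y,z)x-b(x,z)y.
\end{equation}
It is graded by $V(q)^+[\la]=X^\la$ and $V(q)^-[\la]=X^{\la-d}$.

Let $X^\perp=\{x:b(x,X)=0\}$. The {\it rank\/} of $b$ is the rank of $X/X^\perp$. We call $q$ {\it graded-nondegenerate\/} if $q(x)\ne0$ for all homogeneous $0\ne x\in X^\perp$. A graded pair $V$ is {\it of Clifford type\/} if, for some graded-nondegenerate $q$, either
\begin{enumerate}
\item[(a)] $b$ has rank at least $3$ and $V=V(q)$, or
\item[(b)] $2F=0$, $b$ has rank $2$, $X^\perp\ne0$, and $V$ is a graded outer ideal of the $k$-pair $V(q)$ with $FV=V(q)$.
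\end{enumerate}
\end{definition}

\begin{proposition}\label{cliffsimple}
Pairs of Clifford type are graded-simple.
\end{proposition}

\begin{proof}
Let $I$ be a graded ideal of $V$ and let $0\ne z\in I^\si$ be homogeneous.

Suppose first that $q(z)\ne0$, and put $z'=q(z)^{-1}z\in V(q)^{-\si}$. Then $z'=Q(z')z\in V^{-\si}$, and $Q(z)$ and $Q(z')$ are mutually inverse. Hence $V^\si=Q(z)Q(z')V^\si\subseteq I^\si$ and $V^{-\si}=Q(z')V^\si\subseteq I^{-\si}$.

Now let $q(z)=0$. Then $z\notin X^\perp$, so $b(z,y)\ne0$ for some homogeneous $y\in V^{-\si}$.

In case (b), take a homogeneous $0\ne w\in X^\perp$. Then $n=\{w,y,z\}=b(z,y)w$ lies in $V^\si$. So $I^\si$ contains $\{z,y,n\}=b(z,y)n$, a nonzero homogeneous element of $X^\perp$. The previous paragraph gives $I=V$.

In case (a), we may assume $b(z,y)=1$. Replacing $y$ by $y-q(y)z$, we may also assume $q(y)=0$. Then $X=Fz\oplus Fy\oplus Y$, where $Y=\{z,y\}^\perp$. For $v\in Y$ we have $v=\{z,y,v\}\in I^\si$. As $b$ has rank at least $3$, there are $v,v'\in Y$ with $b(v,v')=1$. So for $\al\in F$, both $\al y=-\{v,\al y,v'\}$ and $\al z=Q(z)(\al y)$ lie in $I^\si$. Thus $I^\si=X$. Since $y=Q(y)z\in I^{-\si}$, the same argument gives $I^{-\si}=X$.

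Applied to $I=V$, these computations also show that $Q(V)V\ne0$.
\end{proof}

\begin{proposition}\label{cliffrec}
Suppose Assumption~{\rm\ref{ass}} holds for the pair $T$ of a nondegenerate quadratic form on a $K$-space $X_0$ with $\dim X_0\ge3$. Then $V$ is of Clifford type.
\end{proposition}

\begin{proof}
Write $q$ and $b$ for the extended forms on $X_R=X_0\otimes_KR$. Both $V^+$ and $V^-$ are spanning submodules of $X_R$. Since $K$ is algebraically closed, there are three cases: $\chr K\ne2$; $\chr K=2$ and $b$ has rank at least $4$; or $\chr K=2$, $\dim X_0=3$ and $b$ has rank $2$.

For steps (I) and (II), fix homogeneous $x\in V^+$ and $y\in V^-$ with $\be=b(x,y)\ne0$. Put $Y=\{x,y\}^\perp\subseteq X_R$ and $U=V^+\cap Y$. The operator $D=D(x,y)$ acts on $Y$ as $\be$, so $\be U\subseteq U$.
\sm

(I) {\it If $\chr K\ne2$, then $\be\in\Ga$.} If $\bar x$ and $\bar y$ are proportional, then $D=\be\,{\rm Id}$, and we apply Lem.~\ref{scalars}(b) to $V^+$.

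Otherwise consider $S=D^2-4Q(x)Q(y)$, which preserves $V^+$. By \eqref{eq:qf},
$$Sz=\Delta z+b(x,z)v+b(y,z)v',$$
where $\Delta=\be^2-4q(x)q(y)$, $v=2q(y)x-\be y$ and $v'=2q(x)y-\be x$. We have $b(v,x)=b(v',y)=-\Delta$ and $b(v,y)=b(v',x)=0$. So $S$ maps $X_R$ into $Y$.

Moreover $S\ne0$. If $\Delta\ne0$, then $S$ acts as $\Delta$ on $Y\ne0$. If $\Delta=0$, choose $z$ with $b(x,z)=1$ and $b(y,z)=0$; then $Sz=v\ne0$. Hence $U\supseteq SV^+\ne0$, and $\be\in\Ga$ by Lem.~\ref{scalars}(b).
\sm

(II) {\it If $\chr K=2$ and $b$ has rank at least $4$, then $\be\in\Ga$.} Now $X_R=Rx\oplus Ry\oplus Y$. By \eqref{eq:qf}, both $D(x,y)$ and $D(y,x)$ equal $\be p$, where $p$ is the projection onto $Y$. Thus $U\supseteq DV^+\ne0$, so $\be^2\in\Ga$. It follows that $p=\be^{-2}D^2$ preserves $V^+$ and $V^-$.

Since $b\ne0$ on $Y$, there are homogeneous $x'\in pV^+$ and $y'\in pV^-$ with $\be'=b(x',y')\ne0$. By what we just proved, $\be'^2\in\Ga$. Also $\be x'=Dx'\in V^+$. For $z\in V^+$, the element $z_1=z-pz\in V^+$ is orthogonal to $x'$ and $y'$. Therefore
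$$\be z=Dz+\be'^{-2}D(\be x',y')D(x',y')z_1\in V^+.$$
By symmetry $\be V^-\subseteq V^-$.
\sm

(III) {\it There is a graded-field $F\subseteq R$ such that the subpair $\tilde V=FV$ satisfies
\begin{equation}\label{eq:F}
b(\tilde V^+,\tilde V^-)\subseteq F\quad\text{and}\quad q(\tilde V^+)q(\tilde V^-)\subseteq F.
\end{equation}
In the first two cases $\tilde V=V$. In the third, $V$ is an outer ideal of $\tilde V$ and $V^+\cap X_R^\perp\ne0$.}

In the first two cases take $F=\Ga$. The first inclusion holds by (I) and (II). Then $q(x)y=b(x,y)x-Q(x)y\in V^\si$ for all $x\in V^\si$ and $y\in V^{-\si}$, which gives the second.

In the third case $X_R^\perp=Rw$ for some $w\in X_0$. The triple product \eqref{eq:qf} is alternating, and $\{x,y,w\}=b(x,y)w$. Since $X_R$ has rank $3$, the triple product is nonzero and takes its values in $Rw$. So $N^\si=V^\si\cap Rw$ is nonzero and contains $\{V^\si,V^{-\si},V^\si\}$. For $n\in N^\si$, $x\in V^\si$ and $y\in V^{-\si}$ we have
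$$D(x,y)n=b(x,y)n,\qquad Q(x)Q(y)n=q(x)q(y)n.$$
Hence $N^+$ and $N^-$ are modules over the graded $\Ga$-subalgebra $F\subseteq R$ generated by $b(V^+,V^-)$ and $q(V^+)q(V^-)$. By Lem.~\ref{scalars}(b), $\al^2\in\Ga$ for all homogeneous $\al\in F$. So $F$ is a graded-field, and \eqref{eq:F} holds by construction. Finally $F\{V,V,V\}\subseteq N\subseteq V$, and $Q(\al x)y=\al^2Q(x)y\in V$ for homogeneous $\al\in F$ and $x,y\in V$. Thus $V$ is an outer ideal of $\tilde V$.
\sm

(IV) Let $\Phi^\si\ne0$ be the graded $F$-submodule of $R$ spanned by $q(\tilde V^\si)$. By \eqref{eq:qf} and \eqref{eq:F}, we have $\Phi^\si\tilde V^{-\si}\subseteq\tilde V^\si$ and $\Phi^+\Phi^-\subseteq F$. Choose nonzero homogeneous $\de\in\Phi^+$ and $\de'\in\Phi^-$. Then $\de\de'$ is a unit of $F$, so $\de\tilde V^-=\tilde V^+$ and $\Phi^+=F\de$.

Therefore $q'=\de^{-1}q$ is an $F$-valued quadratic form on $X=\tilde V^+$, of degree $-\deg\de$. By \eqref{eq:qf}, the map $(x,y)\mapsto(x,\de y)$ is a graded isomorphism $\tilde V\to V(q')$. Since $RX=X_R$, we have $X^\perp=X\cap X_R^\perp$, so $q'$ is graded-nondegenerate. Comparing Gram determinants of homogeneous elements shows that its polar form has finite rank $r$ exactly when $b$ does. So $V$ satisfies Def.~\ref{cliffdef}(a) in the first two cases, and (b) in the third.
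\end{proof}

\begin{example}\label{char2}
Let $k$ be an algebraically closed field of characteristic $2$, and let $\La=\ZZ$. Let $J$ be the Jordan algebra of symmetric $2\times2$ matrices over $k[t^{\pm1}]$ with diagonal entries in $k[t^{\pm2}]$. The pair $(J,J)$ is as in Def.~\ref{cliffdef}(b), for $q=\det$, so $J$ is graded-simple.

The centroid of $J$ is $k[t^{\pm2}]$, with maximal ideals $\mathfrak m=(t^2-a^2)$ for $a\in k^\times$. The element $n=(t-a)(e_{12}+e_{21})$ is not in $\mathfrak mJ$, but $U_nJ\subseteq\mathfrak mJ$. So every central image $J/\mathfrak mJ$ is unital and degenerate, hence not simple.
\end{example}

\section{Forms of small and exceptional pairs}\label{sec:forms}

The pairs which remain are obtained by descent to the graded-field $\Ga$ (Prop.~\ref{descent}).

\begin{definition}\label{formdef}
For an algebraically closed field $K$, let $\cL(K)$ consist of the following pairs:
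\begin{enumerate}
\item[(i)] the rectangular pairs $(X^p,Y^p)$ with $p\in\{1,2\}$, where $X$ and $Y$ are $K$-spaces with a nondegenerate pairing and $\dim X>p$; the products are $(Q(x)y)_i=\sum_j\langle x_i,y_j\rangle x_j$ and $(Q(y)x)_j=\sum_i\langle x_i,y_j\rangle y_i$;
\item[(ii)] the pair of alternating $5\times5$ matrices;
\item[(iii)] the bi-Cayley pair, of dimension $16$, and the Albert pair, of dimension $27$.
\end{enumerate}
A {\it form\/} of $T\in\cL(K)$ is a graded Jordan pair $V$ over a graded-field $F$ such that $V\otimes_FK\cong T$ for some $k$-algebra homomorphism $\varphi:F\to K$.
\end{definition}

Given $\varphi$, the map $\al\mapsto\varphi(\al)t^{\deg\al}$ on homogeneous elements embeds $F$ in $R=K[\La]$. A homogeneous basis of $V$ then shows that
\begin{equation}\label{eq:form}
V\otimes_FR\cong T_R\quad\text{as graded pairs}.
\end{equation}
Conversely, if \eqref{eq:form} holds for a graded-field $F\subseteq R$, then the augmentation $R\to K$ shows that $V$ is a form of $T$.

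Let $E(T)$ be the $K$-algebra of endomorphisms of $T^+\oplus T^-$ generated by the two projections and all $Q(x)$ and $D(x,y)$, each extended by zero.

\begin{lemma}\label{dense}
Let $T\in\cL(K)$. Then every $Q(x)$ has finite rank, $\{T,T,T\}=T$, and $T^+\oplus T^-$ is a simple $E(T)$-module whose only $K$-linear endomorphisms are the scalars. Consequently, every nonzero ideal of $E(T)$ is dense in $\End_K(T^+\oplus T^-)$.
\end{lemma}

\begin{proof}
The first claim is clear. Every finite subset of $T$ lies in a finite-dimensional subpair of the same type. That subpair has a basis of idempotents $e_i$ forming a rectangular, symplectic, bi-Cayley or Albert grid \cite{Ne}. Any two of them are collinear or orthogonal, and any two are joined by a chain of collinear ones.

On this subpair, $Q(e_i^\si)Q(e_i^{-\si})$ is the projection onto $Ke_i^\si$. So a nonzero submodule contains some $e_i^\si$. It then contains $e_i^{-\si}=Q(e_i^{-\si})e_i^\si$, and $e_j^\si=\{e_j^\si,e_i^{-\si},e_i^\si\}$ for every $e_j$ collinear to $e_i$. This proves simplicity, and also $\{T,T,T\}=T$.

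A $K$-linear module endomorphism preserves the line $Q(e_i^+)T^-$. So it has an eigenvector, and is a scalar by simplicity. The last claim follows from Jacobson's density theorem.
\end{proof}

We need two standard results. The first is that $\Mat_n(K)$ has a multilinear central polynomial with integer coefficients which is not an identity \cite[\S1.4]{Ro}. The second is the graded density theorem \cite[\S2.1]{EK}. It concerns a graded-simple module $M$ over a graded algebra $E$, and the graded division ring $\Delta$ spanned by the homogeneous endomorphisms of $M$. It says that finitely many homogeneous $\Delta$-independent elements of $M$ can be sent to arbitrary elements of $M$ by some element of $E$.

\begin{proposition}\label{descent}
Let $T\in\cL(K)$. If Assumption~{\rm\ref{ass}} holds, then $V$ is a form of $T$ over $\Ga$. Conversely, every form of $T$ is graded-simple.
\end{proposition}

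\begin{proof}
Let $E$ be the $\Ga$-algebra of endomorphisms of $T_R^+\oplus T_R^-$ generated by the two projections and all $Q(x)$ and $D(x,y)$ with $x,y\in V$. It is graded. Its homogeneous elements have the form $\theta=\bar\theta t^\la$, and the $\bar\theta$ span $E(T)$. We identify $V$ with the $E$-module $V^+\oplus V^-$.
\sm

(I) {\it $V$ is a graded-simple $E$-module.} Let $I\ne0$ be a graded submodule, and consider the graded ideal $E_I=\{\theta\in E:\theta V\subseteq I\}$. The $\bar\theta$ with $\theta\in E_I$ homogeneous span an ideal $\mathfrak B$ of $E(T)$. By Lem.~\ref{dense}, $RI=T_R$. Since $D(z,y)\in E_I$ for $z\in I$, it follows that $\mathfrak B\ne0$. So $\mathfrak B$ is dense.

Let $\rho\ne0$ be one of the operators $Q(x)$ or $Q(x,x')$, with $x,x'\in V^\si$ homogeneous. Then $U_0=\bar\rho\,T^{-\si}$ has finite dimension $n$. Put $U=V^\si\cap RU_0$, so that $0\ne\rho V\subseteq U$. By density, the restrictions of the $\bar\rho\bar\theta$ to $U_0$, for $\theta\in E_I$ homogeneous, span $\End_K(U_0)$.

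Evaluate a multilinear central polynomial for $\Mat_n(K)$ on suitable operators $\rho\theta$. This gives an element of $E_I$ which acts on $RU_0$ as a nonzero homogeneous scalar $\al\in R$. Hence $\al U\subseteq U\cap I$. By Lem.~\ref{scalars}, $\al^2$ is a unit of $\Ga$, and so
$$\rho V\subseteq U=\al^{-2}(\al^2U)\subseteq\al^{-2}I=I.$$
The submodules $\rho V$ span $Q(V)V=V$. Thus $I=V$.
\sm

(II) {\it The graded division ring $\Delta$ of the $E$-module $V$ equals $\Ga$.} For $\de\in\Delta$ we have $\de\{x,y,z\}=\{\de x,y,z\}=\{x,y,\de z\}$. So homogeneous $\de,\de'\in\Delta$ commute on $\{V,V,V\}\ne0$. As their commutator is zero or invertible, $\Delta$ is commutative.

In particular a homogeneous $\de\in\Delta$ is $\Delta$-linear. By graded density, it agrees on any finite subset of $V$ with an element of $E$. Elements of $E$ are $R$-linear, so a relation $\sum r_iv_i=0$ with $r_i\in R$ and $v_i\in V$ implies $\sum r_i\de v_i=0$. Thus $\de$ extends to an $R$-linear map $\bar\de t^\la$ on $T_R$, and $\bar\de$ commutes with $E(T)$. By Lem.~\ref{dense}, $\bar\de\in K$. Hence $\de\in\Ga$.
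\sm

(III) Let $v_1,\dots,v_m\in V$ be homogeneous and $\Ga$-independent. By (II) and graded density, for each $i$ some $\theta\in E$ fixes $v_i$ and annihilates the other $v_j$. So the $v_i$ are $R$-independent. Hence $V\otimes_\Ga R\to T_R$ is bijective, and $V$ is a form of $T$.
\sm

Conversely, let $V$ be a form of $T$ over $F$. Regard $V$ as a subpair of $T_R$ by \eqref{eq:form}, and let $I\ne0$ be a graded ideal of the $k$-pair $V$. By Lem.~\ref{dense} we have $RI=T_R=R\{V,V,V\}$. Since $R$ is free over $F$, this gives $FI=V=\{V,V,V\}$. Therefore $V=\{FI,V,V\}=\{I,V,V\}\subseteq I$.
\end{proof}

\section{Graded-simple Jordan pairs, triple systems and algebras}\label{sec:class}

We now combine the three preceding sections with the ungraded classification. That classification is due to Zelmanov \cite{Z} when $\frac16\in k$. For arbitrary $k$ it is due to D'Amour \cite{D1,D2}, D'Amour--McCrimmon \cite{DM} and Anquela--Cort\'es \cite{AC}; see also \cite{ACMM}, and \cite{MZ} for algebras. It applies to simple pairs because these are nondegenerate \cite[Prop.~1.3]{NT}, hence strongly prime. We quote it in the following form.

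\begin{theorem}\label{zel}
Let $W$ be a simple Jordan pair over $k$. Then one of the following holds.
\begin{enumerate}
\item[\rm (a)] $W$ is special and $\cH(\cT(W))\ne0$.
\item[\rm (b)] There are an algebraically closed field $K$, which is a $k$-algebra, and a Jordan pair $T$ over $K$ which contains $W$ as a $k$-subpair and is spanned by it. Either $T$ is the pair of a nondegenerate quadratic form of dimension different from $2$, or $T\in\cL(K)$.
\end{enumerate}
\end{theorem}

In (b), the small matrix pairs not listed in $\cL(K)$ are rectangular pairs in another guise or pairs of quadratic forms. Here is our main result.

\begin{theorem}\label{pairs}
A graded Jordan pair over $k$ is graded-simple if and only if it is graded isomorphic to
\begin{enumerate}
\item[\rm (I)] a pair of hermitian type {\rm (Def.~\ref{hermdef})},
\item[\rm (II)] a pair of Clifford type {\rm (Def.~\ref{cliffdef})}, or
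\item[\rm (III)] a form of a pair in $\cL(K)$, for some $K$ {\rm (Def.~\ref{formdef})}.
\end{enumerate}
\end{theorem}

\begin{proof}
These pairs are graded-simple by Prop.~\ref{herstein}, Prop.~\ref{cliffsimple} and Prop.~\ref{descent}.

Conversely, let $V$ be graded-simple, and apply Th.~\ref{zel} to the simple quotient $W$ of Lem.~\ref{embed}. In case (a), $V$ is of hermitian type by Prop.~\ref{hermrec}.

In case (b) we have $V\subseteq W\otimes k[\La]\subseteq T_R$. As $V$ maps onto $W$ and $KW=T$, we have $RV=T_R$. So Assumption~\ref{ass} holds. If $T$ is the pair of a form of dimension $1$, we get (I) by Cor.~\ref{dimone}. If the dimension is at least $3$, we get (II) by Prop.~\ref{cliffrec}. If $T\in\cL(K)$, we get (III) by Prop.~\ref{descent}.
\end{proof}

A {\it graded involution\/} of a pair $V$ is a pair of mutually inverse graded maps $\theta:V^\si\to V^{-\si}$ with $\theta(Q(x)y)=Q(\theta x)\theta y$.

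\begin{corollary}\label{triples}
A graded Jordan triple system is graded-simple if and only if, for some pair $V$ of\/ {\rm Th.~\ref{pairs}}, it is graded isomorphic to $\cT(V)$, or to $V^+$ with $P(x)y=Q(x)\theta y$ for a graded involution $\theta$ of $V$.
\end{corollary}

\begin{proof}
A triple system $J$ is of the second kind exactly when the pair $(J,J)$ is graded-simple. In that case $J$ is graded-simple, and so are the systems of the first kind.

Suppose $J$ is graded-simple but $(J,J)$ has a proper graded ideal $I\ne0$. Then $I^+\cap I^-$ and $I^++I^-$ are graded ideals of $J$, so $J=I^+\oplus I^-$. Thus $(J,J)$ is the direct sum of the ideals $(I^+,I^-)$ and $(I^-,I^+)$. This says that $J=\cT(I)$, and then $I$ is graded-simple.
\end{proof}

Let $B$ be a unital graded associative algebra with a graded involution $\iota$. An {\it ample subspace\/} is a graded submodule $J$ of symmetric elements with $1\in J$ and $aJa^\iota\subseteq J$ for all $a\in B$. It contains all traces $a+a^\iota$. If $B=B'\times B'^{\rm op}$ with the exchange involution, then $J$ is the Jordan algebra of $B'$.

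For a quadratic form $q$ on $X$ of degree $0$ and an element $1\in X^0$ with $q(1)=1$, let $\Jord(q,1)$ be the Jordan algebra with $U_xy=b(x,\bar y)x-q(x)\bar y$, where $\bar y=b(1,y)1-y$.

\begin{theorem}\label{algebras}
A graded unital Jordan algebra $J$ is graded-simple if and only if it is graded isomorphic to
\begin{enumerate}
\item[\rm (I)] an ample subspace which generates a unital graded-simple $(B,\iota)$;
\item[\rm (II)] a graded outer ideal of $\Jord(q,1)$ containing $1$, where $q$ is graded-nondegenerate over a graded-field $F$, and either $b$ has rank at least $3$ and $J=X$, or $2F=0$, $b$ has rank $2$, $X^\perp\ne0$ and $FJ=X$; or
\item[\rm (III)] a graded Albert algebra over a graded-field.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=(J,J)$, and let $u\in V^+[0]$ and $v\in V^-[0]$ be the two copies of $1$. Then $Q(u)$ and $Q(v)$ are mutually inverse, $Q(u)v=u$, and $J$ is $V^+$ with $U_xy=Q(x)Q(v)y$. The ideals of $V$ are the pairs $(I,I)$ with $I$ an ideal of $J$. So $J$ is graded-simple if and only if $V$ is. We go through the cases of Th.~\ref{pairs}.

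Let $V$ be of hermitian type in $(A,\pi)$. Then $uvu=u$, $vuv=v$ and $u^2=v^2=0$. Also $x=uvxvu$ for $x\in V^+$, and $y=vuyuv$ for $y\in V^-$. As $V$ generates $A$, the element $uv+vu$ is a unit element of $A$, and $u=e_{12}$, $v=e_{21}$ generate a system of matrix units. So $A=\Mat_2(B)$, with $A_1=Be_{12}$ and $A_{-1}=Be_{21}$. Since $\pi$ fixes $u$ and $v$,
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\pi}=\begin{pmatrix}d^\iota&b^\iota\\c^\iota&a^\iota\end{pmatrix}$$
for a graded involution $\iota$ of $B$. Write $V^+=J'e_{12}$, so that $V^-=Q(v)V^+=J'e_{21}$. Then $J\cong J'$, and $J'$ is an ample subspace generating the graded-simple $(B,\iota)$. Conversely, data as in (I) give such an $(A,\pi)$, and Prop.~\ref{herstein} applies because $A$ is unital.

Let $V\subseteq V(q)$ be of Clifford type. If $q(u)=0$, then $Q(u)$ would have image in $Fu$. So $c=q(u)$ is a homogeneous unit. The map $(x,y)\mapsto(x,cy)$ is a graded isomorphism $V(q)\to V(c^{-1}q)$. We may therefore assume that $q$ has degree $0$ and $q(u)=1$. Then $v=u$ in $X$, and $Q(v)y=\bar y$. The isomorphism $(x,y)\mapsto(x,\bar y)$ from the pair of $\Jord(q,u)$ onto $V(q)$ identifies (II) with Def.~\ref{cliffdef}, in both directions.

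Let $V$ be a form of $T\in\cL(K)$ over $F$. Then $T$ contains an invertible element, so it is the Albert pair. Thus $J\otimes_FR$ is a scalar extension of an isotope of the split Albert algebra over $K$, which is again an Albert algebra. Since $R$ is faithfully flat over $F$, $J$ is an Albert algebra over $F$. Conversely, the pair of a graded Albert algebra over $F$ is a form of the Albert pair, for any homomorphism from $F$ to an algebraically closed field.
\end{proof}

\section{Graded-simple-triangulated Jordan triple systems}\label{sec:tri}

In this section we remove hypotheses (a) and (b) from \cite[Th.~5.10]{NT}, keeping its full conclusion. Of the preceding results we need only Lem.~\ref{embed} and \eqref{eq:hom}.

We use the notation of \cite{NT}. Thus $J=J_1\oplus M\oplus J_2$ is triangulated by $(u;e_1,e_2)\subseteq J^0$, and $L(x_1)m=\{x_1,e_1,m\}$ for $x_1\in J_1$ and $m\in M$. The graded algebra $C\subseteq\End_k(M)$ is generated by $C_0=L(J_1)$. It carries the reversal involution $\pi$ and the automorphism ${}^-$ induced by $P(e_1+e_2)$.

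\begin{theorem}\label{triangle}
Let $J$ be a graded-simple-triangulated Jordan triple system, for an arbitrary abelian group $\La$. Then $(C,\pi,{}^-)$ is graded-simple, $u$ is $C$-faithful, and exactly one of the following holds.
\begin{enumerate}
\item[\rm (i)] $C$ is noncommutative, $M=Cu$, and $J$ is graded isomorphic to the diagonal hermitian matrix system ${\rm H}_2(C,C_0,\pi,{}^-)$.
\item[\rm (ii)] $C$ is commutative, and $J$ is graded isomorphic to the ample Clifford system ${\rm AC}(q,M,S,C,{}^-,C_0)$, with $q(m)=L(P(m)e_2)$ and $S(m)=\overline m$.
\end{enumerate}
The isomorphisms preserve the triangles.
\end{theorem}

\begin{proof}
Steps (II)--(IV) in the proof of \cite[Th.~5.10]{NT} derive all other assertions from graded-simplicity of $(C,\pi,{}^-)$, with no hypothesis on $\La$ or on invertible elements. So let $\mathfrak r$ be a proper graded ideal of $C$ invariant under $\pi$ and ${}^-$. We must show $\mathfrak r=0$.

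The system $J_1$ is graded-simple \cite[Prop.~2.23]{NT}. Hence $L$ is injective and $\mathfrak r\cap C_0=0$ \cite[Prop.~5.9]{NT}. By \cite[Prop.~5.4(i)]{NT} it follows that $r^2=0$ for all $r\in\mathfrak r$. None of these three results restricts $\La$.

Let $J'=J/N$ be a simple quotient, as in Lem.~\ref{embed}. By \eqref{eq:hom}, it is triangulated by the image of $(u;e_1,e_2)$. Let $C'$ be its algebra in the above sense. The algebra $C$ preserves $M\cap N$, and this gives an epimorphism $\psi:C\to C'$ commuting with $\pi$ and ${}^-$. If $c$ is homogeneous and $\psi(c)=0$, then each $cM^\la$ consists of homogeneous elements of $N$. So $c=0$ by \eqref{eq:hom}.

By \cite[Th.~5.10]{NT} for the trivial grading group, $(C',\pi,{}^-)$ is simple. The invariant ideal $\psi(\mathfrak r)$ consists of elements of square zero, so it does not contain $1$. Hence $\psi(\mathfrak r)=0$. As $\mathfrak r$ is graded, $\mathfrak r=0$.
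\end{proof}

\begin{corollary}\label{trianglecor}
The lists of graded-simple-triangulated Jordan triple systems, algebras and pairs in \cite[Cor.~5.11, Th.~6.3, Th.~6.12]{NT} are complete without hypotheses {\rm (a)} and {\rm (b)} of those results.
\end{corollary}

\begin{proof}
Their proofs use these hypotheses only to invoke \cite[Th.~5.10]{NT}, which we replace by Th.~\ref{triangle}.
\end{proof}

\section{Graded-simple Lie algebras}\label{sec:lie}

We finish with the consequences for Lie algebras. In this section $\frac12,\frac13\in k$, and graded-simplicity refers to the $\La$-grading. Note that the condition $H=Q(H)H$ in Def.~\ref{hermdef} is now automatic, and that Def.~\ref{cliffdef}(b) does not occur.

\begin{corollary}\label{lie}
Let $L=L_{-1}\oplus L_0\oplus L_1$ be a $3$-graded Lie algebra with $L_1\ne0$ and a compatible $\La$-grading. Then $L$ is graded-simple if and only if it is graded isomorphic to the Tits-Kantor-Koecher algebra $\TKK(V)$ of a pair $V$ of\/ {\rm Th.~\ref{pairs}}.
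\end{corollary}

\begin{proof}
Let $L$ be graded-simple. Then $L$ is centreless and equals its ideal $L_{-1}\oplus[L_{-1},L_1]\oplus L_1$. So $L\cong\TKK(V)$ for $V=(L_1,L_{-1})$; see \cite[7.2]{NT}. The product of $V$ is nonzero because $L$ is not abelian. A graded ideal $I$ of $V$ yields the graded ideal $I^-\oplus([I^+,V^-]+[V^+,I^-])\oplus I^+$ of $L$. Hence $V$ is graded-simple.

Conversely, let $V$ be graded-simple and let $\mathfrak a\ne0$ be a graded ideal of $\TKK(V)$. The projections of $\mathfrak a$ to $V^\pm$ form a graded ideal of $V$. It is nonzero, because $\TKK(V)_0$ acts faithfully on $V$. So it equals $V$, and
$$V^\si=\{V^\si,V^{-\si},V^\si\}=[V^\si,[V^\si,\mathfrak a]]\subseteq\mathfrak a.$$
Thus $\mathfrak a=\TKK(V)$.
\end{proof}

\begin{corollary}\label{b2}
Let $\La$ be any abelian group. In the notation of \cite[\S7]{NT}, a Lie algebra is ${\rm B}_2$-graded-simple if and only if it is graded isomorphic to
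\begin{enumerate}
\item[\rm (I)] $\mathfrak{sp}_2(A,\pi)$ modulo its centre, for a graded-simple unital associative algebra $A$ with a graded involution $\pi$;
\item[\rm (II)] $\mathfrak{sl}_4(B)$ modulo its centre, for a noncommutative graded-simple unital associative algebra $B$; or
\item[\rm (III)] $\mathfrak{eo}(q_\infty)$, for a graded-nondegenerate quadratic form $q$ with base point over a graded-field.
\end{enumerate}
\end{corollary}

\begin{proof}
This is \cite[Th.~7.12]{NT} for torsion-free $\La$. The proof given there uses torsion-freeness only through \cite[Th.~6.3 and Th.~6.12]{NT}. By Cor.~\ref{trianglecor}, these hold for all $\La$.
\end{proof}

\end{document}
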